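\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=25truemm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{ThmA}{Theorem~\ref{thm:pspace}}
\newtheorem*{ThmB}{Theorem~\ref{thm:np}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lG}{\mathtt{G}}
\newcommand{\lS}{\mathtt{S}}
\newcommand{\lB}{\mathtt{B}}
\newcommand{\imp}{\Rightarrow}

\title{The Ungar Games Are \textsf{PSPACE}-Complete on\\
Planar Subcubic Cover Graphs of Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Ungar game on a distributive lattice $J(P)$, two players take turns deleting a non-empty set of maximal elements from a finite poset $P$.
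Hashimoto recently proved that deciding the winner is \textsf{PSPACE}-complete for posets whose chains have length at most $3$ and whose cover graphs are bipartite.
The cover graphs in that reduction are non-planar and have unbounded degree and treewidth.
We prove that the problem stays \textsf{PSPACE}-complete when, in addition to those two restrictions, the cover graph is planar and has maximum degree at most $3$, treewidth at most $3$, bounded bandwidth, and girth at least any prescribed constant.
The problem becomes solvable in polynomial time if the bound on the chain length or on the degree is lowered to $2$, or if the bound on the treewidth is lowered to $1$.
For chain length at most $2$ and unrestricted treewidth, we extend Hashimoto's \textsf{NP}-completeness theorem to planar bipartite cover graphs of maximum degree at most $3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

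\subsection{Background}
Defant, Kravitz, and Williams \cite{DKW24} associated a two-player game, the \emph{Ungar game}, with every finite lattice.
A token starts at the top element, a turn takes it from $x$ to the meet of a non-empty set of elements covered by $x$, and the player who finds it at the bottom loses.
Every finite distributive lattice is isomorphic to the lattice $J(P)$ of order ideals of a finite poset $P$, and on $J(P)$ the rules take the following form.
\begin{quote}
Two players take turns deleting from $P$ a non-empty set of its currently maximal elements.
A player who is handed the empty poset loses.
\end{quote}

Write $l(P)$ for the largest number of elements in a chain of $P$, minus one.
The \emph{cover graph} of $P$ is its Hasse diagram regarded as an undirected graph.
Paltrowitz \cite{Pal25} showed that the winner can be found in logarithmic space if $P$ has a rank function, which is always the case when the cover graph is a forest.
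Answering a question from \cite{DKW24}, Hashimoto \cite{Has26a} proved that the problem is \textsf{PSPACE}-complete for posets with $l(P)\le 3$ and a bipartite cover graph, and \textsf{NP}-complete for posets with $l(P)\le 2$.

Both reductions in \cite{Has26a} place a gadget on every pair from a large set, so their cover graphs have high degree and large complete minors.
This leaves a wide gap between forests and the known hard instances.
There is also a reason to hope for efficient algorithms inside this gap.
Each element is deleted only once, so a separator with $k$ elements changes at most $k$ times during a play, which suggests dynamic programming.
We therefore consider the following question.
\begin{quote}
Does the Ungar game on $J(P)$ become tractable if the cover graph of $P$ is planar, or has bounded degree, or has bounded treewidth?
\end{quote}

\subsection{Contribution and Organization}
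We show that the game remains hard under all three restrictions together, while keeping both restrictions of \cite{Has26a}.

\begin{ThmA}
Fix an integer $\gamma\ge 3$.
Deciding the winner of the Ungar game on $J(P)$ is \textsf{PSPACE}-complete for posets $P$ with $l(P)\le 3$ whose cover graph is bipartite and planar and has maximum degree at most $3$, treewidth at most $3$, pathwidth at most $8$, girth at least $\gamma$, and bandwidth $O(\gamma)$.
\end{ThmA}

\begin{ThmB}
Fix an integer $\gamma\ge 3$.
Deciding whether the first player wins the Ungar game on $J(P)$ is \textsf{NP}-complete for posets $P$ with $l(P)\le 2$ whose cover graph is bipartite and planar and has maximum degree at most $3$ and girth at least $\gamma$.
\end{ThmB}

Unless $\mathsf{P}=\mathsf{PSPACE}$, the bounds on $l(P)$ and on the degree in Theorem~\ref{thm:pspace} are optimal, and the bound on the treewidth is within one of optimal (Proposition~\ref{prop:easy}).
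We do not settle the case of treewidth $2$.
The dimension of a poset is bounded in terms of its height and the treewidth of its cover graph \cite{JMM16}, so Theorem~\ref{thm:pspace} also gives hardness for posets of bounded dimension.

The main idea is that a move which is only threatened can carry information across a small separator any number of times.
We build a long thin circuit in which a winning move appears exactly when distant parts of the poset fall out of step.
This threat synchronizes arbitrarily many counters although the circuit itself is never used.
The players then record their choices as offsets between the counters, and every comparison of two choices is made by timing, with no gadget joining them.

Section~\ref{sec:prelim} introduces Ungar games with side constraints.
Section~\ref{sec:main} first shows how to eliminate the constraints.
Theorems~\ref{thm:pspace} and~\ref{thm:np} are then proved in Sections~\ref{subsec:pspace} and~\ref{subsec:np}, and Section~\ref{subsec:easy} treats the tractable cases.

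\subsection{Related Works}
The moves of the game go back to Ungar's work on slopes of planar point sets \cite{Ung82} and were defined for lattices by Defant and Li \cite{DL23}.
Winning positions in particular families of lattices are described in \cite{DKW24,CG24,Pal25}.
For the related poset games, in which a move deletes one element and everything above it, \textsf{PSPACE}-completeness is due to Grier \cite{Gri13} and was recently extended to two levels \cite{Has26b}.

The closest work is \cite{Has26a}, and we borrow from it in three places.
Our clause gadget generalizes the pieces of its $\mathrm{SIM}$ gadget, we keep chains short by forcing simultaneous deletions, and our reduction also starts from \textsc{Node-Kayles}.
The strategy-stealing argument that we use throughout appears in \cite{DKW24} and \cite{Has26a}.
The synchronization by threats and the encoding by offsets are the new ingredients.

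Bounded width affects other games in different ways.
\textsc{Edge Geography} is fixed-parameter tractable in treewidth and maximum degree together \cite{HV26}.
On the other hand, evaluating quantified Boolean formulas of bounded pathwidth is \textsf{PSPACE}-complete \cite{AO14}, and so is the partizan game \textsc{Fjords} on subcubic trees \cite{DK26}.
Our proofs do not use these results.

\section{Preliminaries}
\label{sec:prelim}

All games below are finite, both players have the same moves, and a player without a move loses.
An \emph{option} of a position $X$ is a position reachable from $X$ in one move.
The \emph{outcome} $o(X)$ is $\NN$ if some option of $X$ has outcome $\PP$, and is $\PP$ otherwise.
Thus $o(X)=\NN$ means that the player to move wins.

\begin{lemma}
\label{lem:basic}
The following hold in any game.
\begin{enumerate}[(i)]
\item If $Y$ is an option of $X$ and every option of $Y$ is an option of $X$, then $o(X)=\NN$.
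\item Let $\mathcal R$ be a set of positions such that every option of a member of $\mathcal R$ belongs to $\mathcal R$ or has outcome $\NN$.
Then forbidding the moves that leave $\mathcal R$ changes no outcome in $\mathcal R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), either $Y$ or one of its options has outcome $\PP$, and all of these positions are options of $X$.
Part (ii) follows by induction, since options with outcome $\NN$ play no role in the definition of $o$.
\end{proof}

As in \cite{Has26a}, we present a poset by a directed acyclic graph (DAG) $G$ with arcs pointing from larger to smaller elements.
A move deletes a non-empty set of \emph{sources}, that is, nodes with no remaining in-neighbor.
If $P$ is the reachability order of $G$, then the games on $G$ and on $J(P)$ coincide, and $l(P)$ equals the largest number $l(G)$ of arcs on a directed path.
Moreover, the cover graph of $P$ is a subgraph of the underlying graph of $G$.
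Every graph restriction in our theorems passes to subgraphs, so it suffices to construct DAGs.

By Lemma~\ref{lem:basic}(i), we have the following known fact \cite{DKW24,Has26a}:
\begin{equation}
\label{eq:steal}
\text{if deleting some source of $G$ creates no new source, then $o(G)=\NN$.}
\end{equation}

It is convenient to work with a more flexible game.

\begin{definition}
A \emph{system} $\Sigma$ consists of a DAG, whose nodes are called \emph{variables}, and a set of \emph{clauses}
\[
a_1\wedge\dots\wedge a_p\imp b_1\vee\dots\vee b_q\qquad(p\ge1,\ q\ge0),
\]
each on distinct variables.
We call the $a_i$ \emph{premises} and the $b_j$ \emph{conclusions}, and write $\bot$ for an empty disjunction.
A set of variables \emph{satisfies} a clause if it omits a premise or contains a conclusion.

A \emph{state} is a set $X$ of variables that satisfies all clauses and contains the in-neighbors of each of its members.
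We think of $X$ as the set of variables deleted so far.
The positions of the game on $\Sigma$ are the states.
A state $Y$ is an option of $X$ if $Y\supsetneq X$ and every in-neighbor of a member of $Y$ lies in $X$.
\end{definition}

Thus an arc $a\to b$ says that $b$ can be deleted only strictly after $a$, whereas a clause $b\imp a$ also lets them be deleted together.
Words such as ``in-neighbor'' always refer to arcs, not to clauses.
A variable without out-neighbors is \emph{passive}.

\begin{lemma}
\label{lem:passive}
If a state $X$ has an option $Y$ such that all variables in $Y\setminus X$ are passive, then $o(X)=\NN$.
\end{lemma}
\begin{proof}
Let $Z$ be an option of $Y$.
The in-neighbors of members of $Z$ lie in $Y$ and are not passive, so they lie in $X$.
Hence $Z$ is an option of $X$, and Lemma~\ref{lem:basic}(i) applies.
\end{proof}

The undirected graph $H(\Sigma)$ has the variables and the clauses as vertices.
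It has an edge for each arc, and it joins each clause to its premises and to its conclusions.
Edges of the last kind are \emph{conclusion edges}.

We use two operations on systems. The first is the familiar replacement of a variable by a cycle of implications \cite{Tov84}.
\begin{itemize}
\item To \emph{split} a variable $v$ of degree at most $3$ in $H(\Sigma)$, replace it by three copies with the clauses $v^1\imp v^2$, $v^2\imp v^3$, $v^3\imp v^1$, and hand the edges at $v$ to distinct copies.
\item To \emph{insert a relay} on the edge from a clause $c$ to its conclusion $b$, replace $b$ in $c$ by a new variable $b'$ and add the clause $b'\imp b$. We regard $b'$ as a copy of $b$.
\end{itemize}
In both cases a state of the old system determines a state of the new one, in which a copy is deleted exactly when its original is.

\begin{lemma}
\label{lem:operations}
Splitting a variable and inserting a relay preserve the outcome of every state.
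\end{lemma}
\begin{proof}
After a split, every state contains all three copies or none, so the two games are isomorphic.
After a relay is inserted, a state that contains $b$ but not $b'$ has outcome $\NN$ by Lemma~\ref{lem:passive}, since $b'$ can be added to it.
The other states contain both of $b,b'$ or neither, and the game on them is isomorphic to the old one.
Now apply Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Main Results}
\label{sec:main}

Both of our reductions produce a system, which we then turn into a DAG by a gadget for clauses.
Given $\Sigma$, let $G(\Sigma)$ be the DAG of variables together with the following nodes and arcs for each clause $c$:
\begin{itemize}
\item a node $c$, with an arc $a\to c$ from each premise $a$;
\item for each conclusion $b$, a node $s_{c,b}$ with arcs $c\to s_{c,b}\leftarrow b$.
\end{itemize}
The underlying graph of $G(\Sigma)$ is $H(\Sigma)$ with every conclusion edge subdivided once.
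The cases $x\imp y_1\vee\dots\vee y_n$ and $x\wedge x'\imp\bot$ occur inside the $\mathrm{SIM}$ gadget of \cite{Has26a}.

\begin{lemma}
\label{lem:gadget}
For every state $X$ of $\Sigma$, we have $o(G(\Sigma)-X)=o(X)$.
\end{lemma}
\begin{proof}
Consider a move from $G(\Sigma)-X$.
It deletes no node $s_{c,b}$, because all clause nodes are present.

Suppose that it deletes a clause node $c$.
All premises of $c$ then lie in $X$, and hence so does some conclusion $b$.
The move leaves $s_{c,b}$ isolated, and the result has outcome $\NN$ by \eqref{eq:steal}.

Suppose that it deletes only variables and leads to $G(\Sigma)-Y$, where $Y$ violates a clause $c$.
Then $c$ is a source, and each of its out-neighbors $s_{c,b}$ still has the in-neighbor $b$.
Again the outcome is $\NN$ by \eqref{eq:steal}.

The remaining moves are exactly those of $\Sigma$, so Lemma~\ref{lem:basic}(ii) finishes the proof.
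\end{proof}

Call a system \emph{thin} if, for each variable $v$, the number of arcs at $v$ plus the number of clauses having $v$ as one of several premises is at most one.

\begin{lemma}
\label{lem:realize}
Fix $\gamma\ge3$.
From a thin system $\Sigma$ and a state $X$, one can compute in polynomial time a DAG $G$ with $o(G)=o(X)$ and the following properties.
\begin{enumerate}[(i)]
\item We have $l(G)\le3$, and $l(G)\le2$ if $\Sigma$ has no arcs.
\item The underlying graph of $G$ is bipartite, has girth at least $\gamma$, and is a subgraph of a subdivision of $H(\Sigma)$.
\item If $H(\Sigma)$ has maximum degree at most $3$ and is given with a path decomposition of width at most $8$, then the underlying graph of $G$ has bandwidth $O(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be $H(\Sigma)$ without its conclusion edges.
The clauses with one premise are leaves of $F$.
Once they are removed, every variable has degree at most one by thinness, and no two clauses are adjacent, so only stars remain.
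Hence $F$ is a forest whose components have diameter at most $4$.
Fix a proper $2$-coloring of $F$.

Insert $k_e\ge\gamma$ successive relays on each conclusion edge $e$, obtaining a system $\Sigma'$ and a state $X'$ corresponding to $X$.
In $G(\Sigma')$, the edge $e$ has become a path of length $3k_e+2$.
Choose the parity of $k_e$ so that the coloring extends along this path, and put $G\coloneqq G(\Sigma')-X'$.
Then $o(G)=o(X)$ by Lemmas~\ref{lem:operations} and~\ref{lem:gadget}.
Every cycle traverses one of the new paths, which gives (ii).
By thinness a directed path contains at most two variables, and these can be followed only by a clause node and a node $s_{c,b}$.
This gives (i).
For (i) and (ii) we may take $k_e\in\{\gamma,\gamma+1\}$.

For (iii), note that each component of $F$ has at most $10$ vertices.
Contract the components, both in $H(\Sigma)$ and in its path decomposition, and number them $1,2,\dots$ in order of their first bags.
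If an edge joins components $p$ and $p'$ with $p\le s<p'$, then $p$ lies in the first bag of component $s+1$.
Hence, for each $s$, only $O(1)$ conclusion edges join components $p,p'$ with $p\le s\le p'$.

Place the vertices of component $p$ in slot $p$.
For a conclusion edge $e$ joining components $p$ and $p+d$, where $d\ge0$, choose $k_e\in\{d+\gamma,d+\gamma+1\}$.
Cut the $3k_e+1$ inner nodes of its path into $d+1$ consecutive non-empty groups of size at most $3\gamma+4$, and place these in slots $p,\dots,p+d$.
Each slot now has $O(\gamma)$ nodes, and each edge lies within one slot or two consecutive slots.
Listing the nodes slot by slot proves (iii).
\end{proof}

\subsection{The \textsf{PSPACE}-completeness for Treewidth Three}
\label{subsec:pspace}

In \textsc{Node-Kayles}, the players alternately pick a vertex of a graph that is distinct from and non-adjacent to all vertices picked earlier.
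Deciding the winner is \textsf{PSPACE}-complete \cite{Sch78}.
We reduce it to the Ungar game through the following game, which we call \textsc{Tracks}.
\begin{quote}
A position is a non-empty list of words over $\{\lG,\lS,\lB\}$.
A \emph{global move} erases the first letter of every word, and is legal if every word begins with $\lG$ or $\lB$.
A \emph{solo move} erases the first letters of a non-empty set of words, each of which must begin with $\lS$ or $\lB$.
\end{quote}
The letters stand for ``global'', ``solo'', and ``both''.

\begin{lemma}
\label{lem:tracks}
Deciding the winner of \textsc{Tracks} is \textsf{PSPACE}-hard.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a graph with vertices $v_1,\dots,v_n$, where $n\ge1$.
We first restate \textsc{Node-Kayles} on $\Gamma$ in terms of differences, using a quadratic Sidon set in the manner of \cite{ET41}.
Put $\lambda_p\coloneqq 2p+4np^2$ for $1\le p\le n$, and $K\coloneqq\lambda_n$.
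For $p\ne q$, the number
\[
(\lambda_p-\lambda_q)/2=(p-q)+2n(p-q)(p+q)
\]
determines $p-q$ through its residue modulo $2n$, and then determines $p+q$.
So it determines $(p,q)$.
Define
\begin{align*}
D_0&\coloneqq\{0,\dots,K\}\setminus\{\lambda_1,\dots,\lambda_n\},\\
D_j&\coloneqq\{0\}\cup\{\lambda_p-\lambda_q: v_p\text{ and }v_q\text{ are adjacent}\}\qquad(j\ge1).
\end{align*}
Let $a_0\coloneqq0$.
In turn $i=1,\dots,n+1$, the \emph{owner} of the turn, who is the first player if and only if $i$ is odd, chooses $a_i\in\{0,\dots,K\}$.
The turn \emph{fails} if $a_i-a_j\in D_j$ for some $0\le j<i$, and the owner of the first failing turn loses.
If no earlier turn has failed, turn $i$ avoids failure exactly when $a_i=\lambda_p$ for a vertex $v_p$ that may legally be picked.
Hence some turn fails, and this game has the same winner as \textsc{Node-Kayles} on $\Gamma$.
Note that all numbers chosen before the first failing turn are even.

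\medskip\noindent
(Construction of the words)
Form a list of \emph{stages} as follows.
For $i=1,\dots,n+1$ in order, append a \emph{choice stage} for $i$, followed by a \emph{test stage} $(i,j,\delta)$ for every $0\le j<i$ and $\delta\in D_j$.
Number the stages $1,\dots,R$.
Start with words $0,\dots,n+1$, each consisting of $6K(R+1)$ letters $\lG$.
We call these the \emph{original} letters and index them from $0$.
Stage $\sigma$ makes the following changes, where $\rho\in\{6K\sigma,6K\sigma+1\}$ and all congruences are modulo $2$.
\begin{itemize}
\item For the choice stage for $i$, take $\rho\equiv i-1$.
In word $i$, change the original letters with indices $\rho,\rho+2,\dots,\rho+2(K-1)$ to $\lB$. They still count as original.
\item For the test stage $(i,j,\delta)$, take $\rho+\delta\equiv i$.
Insert an $\lS$ just before original letter $\rho+\delta$ of word $i$, and another just before original letter $\rho$ of word $j$.
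\end{itemize}
The words have polynomial length, since $K=O(n^3)$.

\medskip\noindent
(Analysis of a play)
Let $\tau$ be the number of global moves made so far, and let $a_i\in\{0,\dots,K\}$ be the number of letters $\lB$ erased from word $i$ by solo moves.
The first remaining original letter of word $i$ has index $\tau+a_i$.
Consequently, a letter changed or inserted by stage $\sigma$ can be the first letter of a word only when $|\tau-6K\sigma|\le2K$.
These intervals are disjoint, and no word is exhausted before the last of them ends.
So the stages are played one at a time, separated by forced global moves.
The owner of turn $i$ is to move exactly when the number of moves made is congruent to $i-1$.

Assume inductively that the play has reached a stage belonging to turn $i$, that no earlier turn has failed, and that every earlier test stage has used exactly two solo moves.
As $a_0,\dots,a_{i-1}$ are even, the number of moves made is congruent to $\tau+a_i$ until an $\lS$ of the present stage is erased.

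In the choice stage, word $i$ begins with $\lB$ on $K$ occasions, each time with $\tau+a_i\equiv i-1$.
On each occasion the owner of turn $i$ decides between a solo move and a global move, and all other moves are forced.
This player therefore chooses the final value of $a_i$ freely from $\{0,\dots,K\}$.

In the test stage $(i,j,\delta)$, the two letters $\lS$ come to the front at $\tau=\rho+\delta-a_i$ and at $\tau=\rho-a_j$.
If $a_i-a_j\ne\delta$, these times differ, and each $\lS$ is erased by its own forced solo move.
If $a_i-a_j=\delta$, the same global move brings both to the front, while all other words begin with $\lG$.
After one $\lS$ is erased, the only move is to erase the other, and both can also be erased at once.
By Lemma~\ref{lem:basic}(i), the player to move wins.
Since $\tau+a_i=\rho+\delta\equiv i$, this player is the opponent of the owner of turn $i$.

Thus the owners choose $a_1,a_2,\dots$ in order, and the owner of the first failing turn loses, as required.
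\end{proof}

Next, let $w_1,\dots,w_n$ be any position of \textsc{Tracks}, with $w_i=w_i(0)\cdots w_i(T_i-1)$, and put $T_0\coloneqq T_1$.
We construct a system $\Sigma$ with \emph{rows} $0,\dots,n$, where row $i$ has \emph{cells} $0,\dots,T_i$.
Row $i\ge1$ will record how much of $w_i$ has been erased, and row $0$ will count the global moves.

The \emph{playing variables} are the variables $x,y,z,m$ below.
Row $0$ is the directed path
\[
x_{0,0}\to m_0\to y_{0,0}\to x_{0,1}\to m_1\to y_{0,1}\to\dots\to y_{0,T_0}.
\]
Cell $t$ of row $i\ge1$ has an arc $x_{i,t}\to y_{i,t}$.
For $t<T_i$, it is linked to the next cell according to $w_i(t)$:
\begin{equation}
\label{eq:links}
\begin{array}{ll}
\lG:& z_{i,t}\imp y_{i,t}\quad\text{and}\quad z_{i,t}\to x_{i,t+1},\\
\lS:& z_{i,t}\imp y_{i,t}\quad\text{and}\quad z_{i,t}\wedge x_{i,t+1}\imp\bot,\\
\lB:& \text{no link, and no variable }z_{i,t}.
\end{array}
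\end{equation}

All other variables are \emph{checking variables}.
Every row $i\ge0$ has $f_{i,t},g_{i,t}$ for $0\le t\le T_i+1$ and $r_{i,t}$ for $0\le t\le T_i$, with the arcs $y_{i,t}\to r_{i,t}$ and the clauses
\begin{equation}
\label{eq:row}
f_{i,t}\wedge x_{i,t}\imp r_{i,t},\qquad
r_{i,t}\imp f_{i,t+1},\qquad
f_{i,t}\imp g_{i,t},\qquad
g_{i,t+1}\imp g_{i,t}
\end{equation}
for all $t$ for which they make sense.
The rows are joined by checking variables $e_1,\dots,e_{n-1}$ and $h_1,\dots,h_n$.
Writing $e_0\coloneqq g_{0,0}$ and $h_0\coloneqq f_{0,0}$, we add the clauses
\begin{equation}
\label{eq:hub}
e_{i-1}\imp f_{i,0}\vee e_i,\qquad
g_{i,0}\imp h_i,\qquad
h_i\imp h_{i-1}\qquad(1\le i\le n),
\end{equation}
where the disjunct $e_n$ is omitted.
All checking variables are passive.

In a state $X$, the \emph{current cell} of row $i$ is the least $t$ with $y_{i,t}\notin X$, if there is one.
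Cell $t$ is \emph{open} if $x_{i,t}\in X$ and $y_{i,t}\notin X$.
A row is \emph{busy} if its current cell exists and is open, and is \emph{idle} otherwise.
The state is \emph{exposed} if row $0$ and at least one other row are idle.
The next lemma describes the threat that keeps the rows in step.

\begin{lemma}
\label{lem:threat}
Let $X$ be a state without checking variables.
If $X$ is exposed, then $o(X)=\NN$.
Otherwise, no option of $X$ contains a checking variable.
\end{lemma}
\begin{proof}
Suppose that rows $0$ and $i\ge1$ are idle.
For $j\in\{0,i\}$, let $k_j$ be the current cell of row $j$, or $T_j+1$ if there is none.
Add to $X$ the variables $f_{j,t},g_{j,t}$ with $t\le k_j$ and $r_{j,t}$ with $t<k_j$ for both values of $j$, together with $e_1,\dots,e_{i-1}$ and $h_1,\dots,h_i$.
The in-neighbors of these variables lie in $X$.
If the clause $f_{j,k_j}\wedge x_{j,k_j}\imp r_{j,k_j}$ exists, it holds because $x_{j,k_j}\notin X$.
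Every other clause with an added premise has an added conclusion.
We have thus found an option of $X$, and Lemma~\ref{lem:passive} gives $o(X)=\NN$.

Conversely, let an option $Y$ of $X$ contain a checking variable.
By \eqref{eq:row}, any checking variable of row $j$ forces $g_{j,0}$ into $Y$.
By \eqref{eq:hub}, any $h_j$ and any $g_{j,0}$ with $j\ge1$ forces $f_{0,0}$, while any $e_j$, including $e_0=g_{0,0}$, forces some $f_{i,0}$ with $i\ge1$.
Following these implications, we find that $Y$ contains both $f_{0,0}$ and some $f_{i,0}$ with $i\ge1$.

Suppose that row $j\in\{0,i\}$ is busy in $X$, with current cell $k$.
Then $x_{j,0},\dots,x_{j,k}\in X$, and the first two clauses of \eqref{eq:row} put $r_{j,0},f_{j,1},\dots,r_{j,k}$ in $Y$.
The definition of an option then requires $y_{j,k}\in X$, a contradiction.
Hence both rows are idle, and $X$ is exposed.
\end{proof}

Call a state \emph{tidy} if it has no checking variables and one of the following holds:
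\begin{itemize}
\item row $0$ is idle, and every other row has exactly one open cell, namely its current cell;
\item row $0$ is busy, and no other row has an open cell.
\end{itemize}

\begin{lemma}
\label{lem:tidy}
Restricting the game on $\Sigma$ to tidy states does not change their outcomes.
\end{lemma}
\begin{proof}
A tidy state is not exposed, so its options have no checking variables by Lemma~\ref{lem:threat}.
By Lemma~\ref{lem:basic}(ii), it suffices to show that $o(X)=\NN$ whenever $X$ has no checking variables and is not tidy.
By Lemma~\ref{lem:threat}, we may assume that $X$ is not exposed.

Then some row $i\ge1$ has an open cell $t$ such that row $0$ is busy or $t$ is not current.
Since $y_{i,t}$ is not a premise of any clause, $Y\coloneqq X\cup\{y_{i,t}\}$ is an option of $X$.
By the choice of the cell, $Y$ is not exposed.
Hence no option of $Y$ contains $r_{i,t}$, which is the only out-neighbor of $y_{i,t}$.
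Every option of $Y$ is therefore an option of $X$, and Lemma~\ref{lem:basic}(i) applies.
\end{proof}

Identify $\mathbf t=(t_1,\dots,t_n)$, where $0\le t_i\le T_i$, with the position of \textsc{Tracks} in which $t_i$ letters have been erased from $w_i$.
For $0\le k\le t_1$, define
\begin{align*}
Q_0(k)&\coloneqq\{x_{0,s},m_s,y_{0,s}:s<k\},\\
Q_i(t)&\coloneqq\{x_{i,s},y_{i,s}:s<t\}\cup\{z_{i,s}:s<t,\ w_i(s)=\lG\}\qquad(i\ge1),\\
X(k,\mathbf t)&\coloneqq Q_0(k)\cup\bigcup_{i=1}^n\bigl(Q_i(t_i)\cup\{x_{i,t_i}\}\bigr).
\end{align*}
The set $X(k,\mathbf t)$ is a tidy state in which row $0$ is idle.

\begin{lemma}
\label{lem:simulation}
We have $o(X(k,\mathbf t))=o(\mathbf t)$.
\end{lemma}
\begin{proof}
We work in the game on tidy states and use induction on $\sum_{i\ge1}(T_i-t_i)$.
Consider a move from $X(k,\mathbf t)$.
In row $0$ it can delete only $x_{0,k}$.
In row $i\ge1$, the only $y$-variable it can delete is $y_{i,t_i}$, and the only $z$-variable it can delete is $z_{i,t_i}$.
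Indeed, $z_{i,s}$ with $s>t_i$ requires $y_{i,s}$, and $z_{i,s}$ with $s<t_i$ is already deleted or is excluded by $x_{i,s+1}$.

\medskip\noindent
(Moves that keep $x_{0,k}$)
Row $0$ stays idle.
By tidiness, each row $i\ge1$ either is unchanged, or loses $y_{i,t_i}$ and $x_{i,t_i+1}$ and no other $x$-variable.
By \eqref{eq:links}, the latter is possible exactly when $t_i<T_i$ and $w_i(t_i)\in\{\lS,\lB\}$, and then no $z$-variable of the row is deleted.
So these moves lead precisely to the states $X(k,\mathbf t')$ with $\mathbf t'$ obtained from $\mathbf t$ by a solo move.

\medskip\noindent
(Moves that delete $x_{0,k}$)
Row $0$ becomes busy.
By tidiness, the move deletes every $y_{i,t_i}$ with $i\ge1$, no further $x$-variable, and an arbitrary set of the existing variables $z_{i,t_i}$.
Let $Y$ be the resulting state.

Suppose first that the global move is illegal at $\mathbf t$, so that some $i$ has $t_i=T_i$ or $w_i(t_i)=\lS$.
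We show that $o(Y)=\NN$.
If $w_i(t_i)=\lS$ and $z_{i,t_i}\notin Y$, the passive variable $z_{i,t_i}$ can be added to $Y$, and Lemma~\ref{lem:passive} applies.
Otherwise $x_{i,t_i+1}$ does not exist or is excluded by $z_{i,t_i}$, so row $i$ is idle in every state containing $Y$.
A move that deletes $y_{0,k}$ leaves row $0$ idle, so no tidy option of $Y\cup\{m_k\}$ contains $y_{0,k}$.
As $y_{0,k}$ is the only out-neighbor of $m_k$, every tidy option of $Y\cup\{m_k\}$ is an option of $Y$.
Lemma~\ref{lem:basic}(i) gives $o(Y)=\NN$.

Suppose next that the global move is legal.
One of the possible states $Y$ is
\[
Y^*\coloneqq Q_0(k)\cup\{x_{0,k}\}\cup\bigcup_{i=1}^nQ_i(t_i+1).
\]
From $Y^*$ and from $Y^*\cup\{m_k\}$, no $y$- or $z$-variable of a row $i\ge1$ can be deleted.
By tidiness, an $x$-variable of such a row can be deleted only together with $y_{0,k}$.
Hence the only option of $Y^*$ is $Y^*\cup\{m_k\}$.
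The only move from the latter deletes $y_{0,k}$ and all $x_{i,t_i+1}$, and leads to $X(k+1,\mathbf t+\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.
Therefore
\[
o(Y^*)=o(X(k+1,\mathbf t+\mathbf 1)).
\]
Any other $Y$ is $Y^*$ with some $z$-variables missing.
It has both $Y^*$ and $Y^*\cup\{m_k\}$ as options, so $o(Y)=\NN$ by Lemma~\ref{lem:basic}(i).

\medskip
By the induction hypothesis, $X(k,\mathbf t)$ therefore has an option with outcome $\PP$ if and only if $\mathbf t$ has one.
\end{proof}

Let $\Sigma^*$ be obtained from $\Sigma$ by splitting all variables $x_{i,t}$, $y_{i,t}$, and $m_t$.
This is possible because, by inspection of the construction, every vertex of $H(\Sigma)$ has degree at most $3$.

\begin{lemma}
\label{lem:structure}
The system $\Sigma^*$ is thin.
Every subdivision of $H(\Sigma^*)$ is planar and has maximum degree at most $3$, treewidth at most $3$, and pathwidth at most $8$.
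A path decomposition of $H(\Sigma^*)$ of width at most $8$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Each copy of a split variable receives at most one old edge, and the new clauses have one premise.
Each of $z_{i,t}$, $r_{i,t}$, $f_{i,t}$ is an end of one arc or a premise of one clause with two premises, or neither, but not both.
The variables $g_{i,t}$ and the variables $e_i,h_i$ with $i\ge1$ are neither.
So $\Sigma^*$ is thin.
Splitting and subdividing also preserve the degree bound.

For the other claims we use a model graph.
Let $W$ have columns $s=1,\dots,N$, where $N\coloneqq4\max_iT_i+5$.
Column $s$ consists of a triangle $\alpha_s\beta_s\kappa_s$ and a path $\kappa_s\mu_s\nu_s$.
Consecutive columns are joined by the edges $\beta_s\alpha_{s+1}$, $\mu_s\mu_{s+1}$, and $\nu_s\nu_{s+1}$.
Thus $W$ is a $3\times N$ grid with each top vertex expanded into a triangle, and it is planar.
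List the bags
\begin{gather*}
\{\alpha_s,\beta_s,\mu_s,\nu_s\},\qquad
\{\beta_s,\alpha_{s+1},\mu_s,\nu_s\},\\
\{\alpha_{s+1},\mu_s,\mu_{s+1},\nu_s\},\qquad
\{\alpha_{s+1},\mu_{s+1},\nu_s,\nu_{s+1}\}
\end{gather*}
along a path for $s=1,\dots,N$, keeping only the first bag when $s=N$.
Attaching a leaf bag $\{\alpha_s,\beta_s,\kappa_s,\mu_s\}$ to the first bag of each column gives a tree decomposition of $W$ of width $3$.
Adding $\kappa_s$ to that bag instead gives a path decomposition of width $4$.

Now take a ladder with rungs $0,\dots,n$ and subdivide each rung twice.
Identify the middle edge of each rung, in either orientation, with the edge $\mu_1\nu_1$ of its own copy of $W$, and call the result $M$.
Gluing two graphs along an edge preserves planarity and the bound $3$ on the treewidth.
To obtain a path decomposition of $M$ of width $6$, add the two ends of rung $i$ to all bags of its copy of $W$, and place a bag with the four ends of rungs $i$ and $i+1$ between consecutive copies.
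Subdividing edges preserves planarity and treewidth at most $3$.
It raises the pathwidth by at most $2$: repeat a bag containing both ends of an edge, adding consecutive pairs of its new vertices in turn.

It remains to see that $H(\Sigma^*)$ is homeomorphic to a subgraph of $M$.
Give cell $t$ of row $i$ four consecutive columns in the $i$-th copy of $W$, as follows, and use one more column for $f_{i,T_i+1}$ and $g_{i,T_i+1}$:
\[
\begin{array}{c|cccc}
\text{column}&4t+1&4t+2&4t+3&4t+4\\\hline
\text{triangle}& &x_{i,t}&m_t\ (\text{if }i=0)&y_{i,t}\\
\mu&f_{i,t}&(f_{i,t}\wedge x_{i,t}\imp r_{i,t})& &r_{i,t}\\
\nu&g_{i,t}& & &
\end{array}
\]
The variables $z_{i,t}$ and all other clauses of the row have degree $2$, so they only subdivide edges.
In particular, the links \eqref{eq:links} run along the top of $W$.
One side of the ladder carries the clauses $e_{i-1}\imp f_{i,0}\vee e_i$, and the other carries $h_1,\dots,h_n$.
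Rung $i\ge1$ runs from the first side through $f_{i,0}$ and $g_{i,0}$ to the second, and rung $0$ runs through $g_{0,0}$ and $f_{0,0}$ in this order.
This accounts for all edges.

Hence every subdivision of $H(\Sigma^*)$ is a minor of a subdivision of $M$, and it inherits planarity and both width bounds.
All decompositions above are explicit.
\end{proof}

\begin{theorem}
\label{thm:pspace}
Fix an integer $\gamma\ge 3$.
Deciding the winner of the Ungar game on $J(P)$ is \textsf{PSPACE}-complete for posets $P$ with $l(P)\le 3$ whose cover graph is bipartite and planar and has maximum degree at most $3$, treewidth at most $3$, pathwidth at most $8$, girth at least $\gamma$, and bandwidth $O(\gamma)$.
\end{theorem}
\begin{proof}
A play has at most $|P|$ moves, so a depth-first search of the game tree uses polynomial space.
For hardness we reduce from \textsc{Tracks}, which is \textsf{PSPACE}-hard by Lemma~\ref{lem:tracks}.
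Given its words, construct $\Sigma^*$ and the state corresponding to $X(0,\mathbf 0)$ in polynomial time.
By Lemmas~\ref{lem:simulation} and~\ref{lem:operations}, this state has the same outcome as the given position.
By Lemma~\ref{lem:structure}, all parts of Lemma~\ref{lem:realize} apply, and they produce a DAG with this outcome and all the stated properties.
\end{proof}

\subsection{The \textsf{NP}-completeness for Planar Subcubic Graphs and $l(P)\le2$}
\label{subsec:np}

An instance of \textsc{Planar Monotone 3-SAT} is a CNF formula in which every clause has at most three literals, all positive or all negative, together with a crossing-free rectilinear drawing.
The variables are disjoint segments on a horizontal line, the positive clauses lie above the line, the negative clauses lie below it, and each clause is joined to its variables by vertical legs.
Satisfiability of such formulas is \textsf{NP}-complete \cite{dBK12}.

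\begin{theorem}
\label{thm:np}
Fix an integer $\gamma\ge 3$.
Deciding whether the first player wins the Ungar game on $J(P)$ is \textsf{NP}-complete for posets $P$ with $l(P)\le 2$ whose cover graph is bipartite and planar and has maximum degree at most $3$ and girth at least $\gamma$.
\end{theorem}
\begin{proof}
Membership in \textsf{NP} holds for all posets with $l(P)\le2$ \cite{Has26a}.
For hardness, let $\Phi$ be an instance of \textsc{Planar Monotone 3-SAT} with variables $\xi_1,\dots,\xi_n$ from left to right and with $d\ge1$ legs in total.
We define a system without arcs on the variables $e_1,\dots,e_{n+1}$ and $u_{i,j},v_{i,j}$, where $1\le i\le n$ and $1\le j\le d$.
It has the clause $e_{n+1}\imp e_1$ and, for each $i$, the clause $e_i\imp u_{i,1}\vee v_{i,1}$ and the two chains of clauses
\[
u_{i,1}\imp u_{i,2}\imp\dots\imp u_{i,d}\imp e_{i+1},\qquad
v_{i,1}\imp v_{i,2}\imp\dots\imp v_{i,d}\imp e_{i+1}.
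\]
Assign $u_{i,j}$ to the $j$-th leg from the left above $\xi_i$, and $v_{i,j}$ to the $j$-th leg below it.
For each clause of $\Phi$, add a clause with no conclusions whose premises are the variables assigned to its legs.

The system is thin, and its graph has maximum degree at most $3$.
The graph is also planar: draw the $u$-chain just above the segment of $\xi_i$ and the $v$-chain just below it, and lead $e_{n+1}\imp e_1$ around the whole drawing.

All variables are passive, so by Lemma~\ref{lem:passive} we have $o(\emptyset)=\NN$ if and only if there is a non-empty state.
Such a state contains every $e_i$ and, for each $i$, at least one of the two chains entirely.
Make $\xi_i$ false if the state contains its whole $u$-chain, and true otherwise.
A clause of $\Phi$ falsified by this assignment would have all the variables on its legs in the state, which is forbidden.
So $\Phi$ is satisfiable.
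Conversely, a satisfying assignment yields a non-empty state consisting of all $e_i$, the $u$-chains of the false variables, and the $v$-chains of the true variables.
Parts (i) and (ii) of Lemma~\ref{lem:realize} complete the reduction.
\end{proof}

\subsection{The Tractable Cases}
\label{subsec:easy}

We finish by showing what happens when a bound in Theorem~\ref{thm:pspace} is lowered.
All three statements follow quickly from earlier work.

\begin{proposition}
\label{prop:easy}
The winner of the Ungar game on $J(P)$ can be found in polynomial time in each of the following cases:
\begin{enumerate}[(i)]
\item $l(P)\le2$ and the treewidth of the cover graph is bounded by a constant;
\item the cover graph has maximum degree at most $2$;
\item the cover graph is a forest.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G$ be the Hasse diagram of $P$.

(i) We use the criterion behind the \textsf{NP} upper bound in \cite{Has26a}, and include its proof in the form we need.
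Call a set $S$ of sources of $G$ \emph{safe} if every source of $G-S$ has an out-neighbor of in-degree one in $G-S$.
We claim that $o(G)=\NN$ if and only if there is a non-empty safe set.
Every winning move is safe by \eqref{eq:steal}.
Conversely, let $S$ be an inclusion-maximal non-empty safe set, and let $S'$ be a move from $G-S$.
If $S'$ consists of sources of $G$, then $S\cup S'$ is not safe.
Otherwise some $x\in S'$ has an in-neighbor in $G$.
By safety, $x$ is the only in-neighbor in $G-S$ of some node $y$.
Since $l(G)\le2$, the node $y$ has no out-neighbor, so the move leaves it isolated.
In both cases \eqref{eq:steal} gives $o(G-S-S')=\NN$.
Hence $o(G-S)=\PP$, proving the claim.
The existence of a non-empty safe set is a monadic second-order property of $G$.
By Courcelle's theorem \cite{Cou90}, every fixed property of this kind is decidable in polynomial time on digraphs whose underlying graphs have bounded treewidth.

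(ii) By the product lemma of \cite[Section~2]{DKW24}, a position has outcome $\PP$ if and only if all its connected components do.
Every component of a position is a cycle or a path of the cover graph, so there are $O(|P|^2)$ candidates.
We evaluate them in order of size.
A candidate $C$ has outcome $\NN$ if and only if some non-empty set of its sources cuts it into pieces that all have outcome $\PP$.
Try every choice of the first and last deleted sources along $C$, which determines the outer piece or pieces.
What remains is a reachability question, in which one may step from a source to a later source whenever the piece strictly between them has outcome $\PP$.

(iii) A poset whose cover graph is a forest has a rank function that increases by one along each cover relation.
The logarithmic-space algorithm of \cite[Proposition~1.10]{Pal25} applies to all posets with such a function.
\end{proof}

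\end{document}
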